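\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\slope}{sl}

\title{On fluctuation-theoretic decompositions\\ under general inspection schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boxma, Kella and Mandjes split the maximum of a L\'evy process over an exponential horizon, together with its epoch, into two independent parts, one of which is observed at Poisson epochs. We extend this decomposition to fixed horizons, to all processes with exchangeable increments, and to the whole concave majorant. The inspections may take place at the record epochs of any second coordinate, which may depend on the process. For L\'evy processes with atomless marginals and uniform inspection epochs, an explicit rearrangement of the path makes the identity hold almost surely. We then classify all such decompositions in which the inspection is independent of the process. Arbitrary random compact sets split the maximum of every L\'evy process over an exponential horizon if and only if they are stopped ranges of subordinators whose Laplace exponents multiply to the identity function. In particular, Poisson inspection is the only scheme that leaves a continuously observed remainder.
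\end{abstract}

\noindent{\bf AMS Subject Classification (MSC2020):} Primary 60G51, 60G09; Secondary 60G50, 60K05.

\section{Introduction}\label{sec:intro}

Let $Y\equiv\{Y(t),\,t\ge0\}$ be a real-valued L\'evy process, $\bar Y(t)$ its supremum over $[0,t]$, and $G(t)$ the last epoch at which that supremum is reached. Suppose that an inspector looks at $Y$ only at time $0$ and at the epochs of an independent Poisson($\omega$) process, up to an independent exp($\beta$) time $T_\beta$. Denote the largest value seen by $Y_{\beta,\omega}$, and the last epoch at which it is seen by $G_{\beta,\omega}$. Building on \cite{bm}, Boxma, Kella and Mandjes \cite[Thm.~2]{bkm} proved the following, where `$\sim$' stands for equality in distribution.

\begin{Theorem}\label{T1}
With independent pairs on the right,
\[
(\bar Y(T_\beta),G(T_\beta))\sim(\bar Y(T_{\beta+\omega}),G(T_{\beta+\omega}))+(Y_{\beta,\omega},G_{\beta,\omega}).
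\]
\end{Theorem}

In insurance terms, this relates ruin to the ruin that an inspector actually detects. Albrecher and Ivanovs \cite{ai} had obtained related identities for infinite and Erlang horizons, and Doney \cite{doney} for inspection at the large jumps of $Y$. All of these rest on the Wiener-Hopf factorization at exponential times, so they use both independent increments and exponential spacings. Other inspection schemes are proposed as a research topic in \cite[Section 7]{bkm}. This leads to four questions.
\begin{enumerate}
\item Is there a decomposition for a fixed horizon, or without independent increments?
\item May the inspection epochs depend on the path?
\item Can the decomposition be made to hold almost surely?
\item Exactly which inspection schemes, independent of $Y$, yield a decomposition of this kind?
\end{enumerate}

To describe the answers, let $D$ be a bounded set of epochs with least element $d$, and put
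\begin{equation}\label{M}
M_D(c):=\sup_{s\in D}\{Y(s)-Y(d)-c\,(s-d)\},\qquad c\in\mathbb R .
\end{equation}
This convex function encodes the concave majorant of the observed points. The observed maximum is $M_D(0)$, and $G_D:=-M_D'(0-)$ is the last epoch, counted from $d$, at which it is attained or approached. Any decomposition of the random function $M_D$ therefore contains one of the pair $(M_D(0),G_D)$.

Our first main result, Theorem~\ref{T2}, answers Questions 1 and 2. Let $(Y,Z)$ be any process with exchangeable increments on $[0,t]$. Let $A$ consist of the epochs at which $Z$ exceeds all its earlier values, and $B$ of those at which $Z$ is not exceeded later. Then
\begin{equation}\label{main}
M_{[0,t]}\sim M_A+M_B .
\end{equation}
For a L\'evy process and $t=T_\beta$ the two terms are independent. Theorem~\ref{T1} follows by letting $Z$ be an independent Poisson process. Theorem~\ref{T3} answers Question 3 for uniform inspection epochs and L\'evy processes with atomless marginals.

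Our second main result, Theorem~\ref{T4}, answers Question 4. Let $\Pi_1,\dots,\Pi_k$ be \emph{arbitrary} random compact subsets of $[0,\infty)$ containing $0$, with no renewal structure assumed. Then
\[
\bar Y(T_\beta)\sim\sup_{s\in\Pi_1}Y_1(s)+\dots+\sup_{s\in\Pi_k}Y_k(s)
\]
holds for every L\'evy process $Y$, with independent copies $Y_i$, if and only if the $\Pi_i$ are distributed as the closed ranges, up to level $T_\beta$, of subordinators whose Laplace exponents satisfy
\begin{equation}\label{prod}
\Phi_1(v)\cdots\Phi_k(v)=v,\qquad v>0 .
\end{equation}
Theorem~\ref{T1} is the case $\frac{v}{\omega+v}\cdot(\omega+v)=v$.

Several earlier ideas enter the proofs. The correspondence between faces of a concave majorant and cycles of a permutation goes back to Spitzer \cite{spitzer}. It was developed for random walks in \cite{ap}, for L\'evy processes in \cite{pu}, and for exchangeable increments in \cite{au}. For random walks with a geometric number of steps, the transform version of \eqref{main} is close to the multivariate Wiener-Hopf factorizations of Greenwood and Shaked \cite{gs77,gs78}. In Theorem~\ref{T4}, sufficiency is a short consequence of Spitzer's formula, and the substance lies in necessity. There we combine the operator identity of Baxter and Rota \cite{baxter,rota}, the sampling of random sets used in \cite{gp}, and a growth argument modelled on the proof of Raikov's theorem \cite{lo}.

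Section~\ref{sec:comb} proves a discrete form of \eqref{main}, and Section~\ref{sec:cont} passes to continuous time. Section~\ref{sec:path} gives the almost sure version and Section~\ref{sec:class} the classification. Explicit transforms follow in Section~\ref{sec:expl}, and open problems in Section~\ref{sec:concl}.

All paths are c\`adl\`ag and start at $0$, and $x^+:=\max(x,0)$. A process has \emph{exchangeable increments} on $[0,t]$ if, for every $m$, its $m$ pieces of duration $t/m$, each translated to start at the origin, are exchangeable. L\'evy processes, their bridges and their mixtures are examples. Given finitely many $\alpha_j\ge0$ and $c_j\in\mathbb R$, we write
\[
\langle M\rangle:=\sum_j\alpha_jM(c_j),\qquad g(s,y):=\sum_j\alpha_j(y-c_js)^+ .
\]
The numbers $\E\,\e^{-\langle M\rangle}$ determine the law of $M$.

\section{A combinatorial decomposition}\label{sec:comb}

In this section we establish \eqref{main} for walks, starting with deterministic ones. Fix $m$ steps $(\ell_i,y_i,z_i)$, where $\ell_i>0$ is a duration. A \emph{word} is a sequence of distinct elements of $\{1,\dots,m\}$, and it is \emph{full} if it contains them all. For a word $u$, let $\ell(u),y(u),z(u)$ be the sums over its steps, and let $\slope(u):=y(u)/\ell(u)$ be its slope. The steps are \emph{generic} if different nonempty subsets have different slopes.

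A full word $w$ defines a walk $(Y,Z)$ with $m+1$ epochs, which we identify with the cuts $w=uv$. On this or any other ordered set of epochs, define
\begin{equation}\label{sets}
\begin{aligned}
A&:=\{p: Z(p)>Z(p')\text{ for all }p'<p\},\\
B&:=\{p: Z(p)\ge Z(p')\text{ for all }p'>p\},\\
\hat A&:=\{p: Z(p)\le Z(p')\text{ for all }p'<p\}.
\end{aligned}
\end{equation}
The first maximizer $\rho$ of $Z$ is both $\max A$ and $\min B$. We write $M$ for the function \eqref{M} formed with all $m+1$ epochs, and add a superscript $w$ when needed.

Call a word \emph{rising} if all its nonempty suffixes have $z>0$, and \emph{falling} if all its nonempty prefixes have $z\le0$. The cut $w=uv$ belongs to $A$ exactly when $u$ is rising, and to $B$ exactly when $v$ is falling. Suffixes and concatenations of rising words are rising. Prefixes and concatenations of falling words are falling. No nonempty word is both.

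Assume that the steps are generic. Form the concave majorant of the points $(p,Y(p))$ with $p\in A$, and separately that of the points with $p\in B$. Cutting $w$ at the vertices of these two majorants splits it into \emph{blocks}. The blocks before $\rho$ are rising, and those after $\rho$ are falling. The maximum of a concave polygon starting at $0$ is the sum of its positive increments, so, summing over blocks $b$,
\begin{equation}\label{faces}
M_A(c)=\sum_{b:\,z(b)>0}(y(b)-c\,\ell(b))^+,\qquad
M_B(c)=\sum_{b:\,z(b)\le0}(y(b)-c\,\ell(b))^+ .
\end{equation}
Reading each block as a cycle gives a permutation $\pi(w)$ of $\{1,\dots,m\}$. The next result is in the spirit of Sch\"utzenberger's theorem on factorizations of free monoids \cite{schutz}.

\begin{Proposition}\label{P1}
For generic steps, $\pi$ is a bijection from full words to permutations.
\end{Proposition}

\noindent{\it Proof.}
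Let $b=uv$ be a block, with $u$ and $v$ nonempty. If $b$ and $u$ are rising, the cut after $u$ belongs to $A$. If $b$ and $v$ are falling, it belongs to $B$. In either case the corresponding point lies below the chord of $b$, strictly so by genericity. Hence $\slope(u)<\slope(b)$.

Now suppose that $uv$ is a block of one full word and $vu$ a block of another. If $uv$ were rising and $vu$ falling, then $v$ would be both. The opposite case is excluded in the same way. So $uv$ and $vu$ have the same type, which $u$ and $v$ then share, being their suffixes and prefixes. By the first paragraph, $\slope(u)$ and $\slope(v)$ are both smaller than $\slope(uv)$. This is impossible, as $\slope(uv)$ is a weighted average of the two.

Each cycle of $\pi(w)$ thus determines the block it came from. We recover $w$ by listing the rising blocks in order of decreasing slope, and then the falling blocks in order of decreasing slope. So $\pi$ is injective, and both sets have $m!$ elements. \hfill$\Box$

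\medskip
If all $z_i$ are replaced by $0$, then $A=\{0\}$ and $B$ contains every epoch. The resulting bijection $\pi_0$ is the classical one \cite{spitzer,ap}. Its inverse rotates each cycle so that it stays below its chord, and sorts the results by decreasing slope. By \eqref{faces}, the bijection $w\mapsto\tilde w:=\pi_0^{-1}(\pi(w))$ satisfies
\begin{equation}\label{exact}
M^{\tilde w}=M^w_A+M^w_B .
\end{equation}
We now let the steps be random.

\begin{Corollary}\label{C1}
For exchangeable steps with $\ell_i\ge0$, generic or not, we have $M\sim M_A+M_B$ and $M_B\sim M_{\hat A}$. Suppose that the steps are i.i.d., with partial sums $(L_n,Y_n,Z_n)$, and that $m$ is independent of them with $\Pb(m=n)=(1-q)q^n$, $n\ge0$. Then $M_A$ and $M_B$ are independent, and
\begin{equation}\label{spitzer}
\E\,\e^{-\langle M_A\rangle}=\exp\Big[-\sum_{n\ge1}\frac{q^n}{n}\,\E\big(1-\e^{-g(L_n,Y_n)};\,Z_n>0\big)\Big].
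\end{equation}
The same formula without the restriction $Z_n>0$ holds for $M$.
\end{Corollary}

\noindent{\it Proof.}
By conditioning, we may take fixed steps in uniformly random order. If they are generic, Proposition~\ref{P1} shows that $(M_A,M_B)$ is distributed as the pair of sums \eqref{faces} over the cycles of a uniform permutation. This extends to all steps by perturbing the $\ell_i$ and $y_i$, which does not change the cuts that form $A$ and $B$. The total of the two sums does not involve the $z_i$, so $M\sim M_A+M_B$.

Next, cut $w=u\,v_1\cdots v_r$ at all points of $B$, and form $w':=v_1^*\cdots v_r^*\,u^*$, where $*$ denotes reversal. A cut belongs to $\hat A$ exactly when the reversal of the part before it is falling. No nonempty suffix of $u$ is falling. Neither is a nonempty proper suffix of a $v_j$, as that would give a further point of $B$. So the set $\hat A$ of $w'$ consists of $0$ and the ends of the $v_j^*$. Hence $w\mapsto w'$ is injective, thus bijective, and $M_{\hat A}^{w'}=M_B^w$.

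For the last part, recall that if $E_n$ is the average of $\prod_b e_{|b|}$ over all permutations of $n$ elements, with $b$ running over the cycles, then $\sum_nq^nE_n=\exp(\sum_{n\ge1}q^ne_n/n)$. Also $1-q=\exp(-\sum_{n\ge1} q^n/n)$. The joint Laplace transform of $(M_A,M_B)$ is therefore the product of \eqref{spitzer} and its analogue with $Z_n\le0$. \hfill$\Box$

\begin{Remark}\rm
The permutation $\pi(w)$ is uniform whatever the $z_i$ are. They only decide which cycles are counted in $M_A$ and which in $M_B$. This is why no parameter of the inspection appears on the left of \eqref{main}. \hfill$\Diamond$
\end{Remark}

\section{Decomposition: fixed horizon and path-dependent inspection}\label{sec:cont}

In this section we answer Questions 1 and 2. A record can be set just before a jump, so we first enlarge the time axis. For a path $X=(Y,Z)$ on $[0,t]$, let $\T$ be the interval $[0,t]$ with an extra point $s-$ inserted directly before each jump epoch $s$ of $X$. At that point the path has value $X(s-)$ and the clock shows $s$. The sets $A$, $B$ and $\hat A$ are defined by \eqref{sets}, with $p,p'\in\T$.

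\begin{Theorem}\label{T2}
{\rm(i)} If $(Y,Z)$ has exchangeable increments on $[0,t]$, then
\[
M_{[0,t]}\sim M_A+M_B .
\]
{\rm(ii)} If $(Y,Z)$ is a bivariate L\'evy process and $t=T_\beta$, then moreover $M_A$ and $M_B$ are independent and $M_B\sim M_{\hat A}$. In particular, with the pairs on the right taken independent,
\[
(\bar Y(T_\beta),G(T_\beta))\sim(M_{\hat A}(0),G_{\hat A})+(M_A(0),G_A).
\]
\end{Theorem}

When $Z$ has ties, its records on a fine grid need not approximate its true records. A small downward tilt repairs this for every path. The jumps of a process with exchangeable increments are almost surely square summable \cite{kall}, so we may put
\[
\theta(s):=s+\sum_{r\le s}|X(r)-X(r-)|^2,\qquad Z_\varepsilon:=Z-\varepsilon\theta .
\]
The function $\theta$ is strictly increasing on $\T$. With the distance $|\theta(p)-\theta(p')|$, the set $\T$ is compact, and $Y$, $Z$ and the clock are continuous on it. In particular $\min B$ exists, being the first maximizer of $Z$.

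Let $\T_h:=\{0,h,2h,\dots\}\cap[0,t]$. We let $h\downarrow0$ through the values $t/m$, or arbitrarily if $X$ is continuous at $t$. Every point of $\T$ is then a limit of grid points. Let $A_{h,\varepsilon}$, $B_{h,\varepsilon}$, $\hat A_{h,\varepsilon}$ be the sets \eqref{sets} for $Z_\varepsilon$ restricted to $\T_h$.

\begin{Proposition}\label{P2}
For every path with $\theta(t)<\infty$, every $D\in\{A,B,\hat A\}$ and every $c$,
\[
\lim_{\varepsilon\downarrow0}\,\limsup_{h\downarrow0}\,|M_{D_{h,\varepsilon}}(c)-M_D(c)|=0 .
\]
\end{Proposition}

\noindent{\it Proof.}
By continuity on $\T$, it suffices to prove the same statement for the Hausdorff distance between $D_{h,\varepsilon}$ and $D$.

Take $D=A$. Fix $\varepsilon$, and let $p$ be a limit of points $p_h\in A_{h,\varepsilon}$ along a subsequence. Any $p'<p$ is a limit of grid points preceding $p_h$. Thus $Z_\varepsilon(p)\ge Z_\varepsilon(p')$, which gives $Z(p)>Z(p')$. So all limit points lie in $A$.

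Conversely, let $p\in A$ and $\delta>0$, and put $K:=\{p':\theta(p')\le\theta(p)-\delta\}$. By compactness $Z(p)>\max_KZ$, where $\max_\emptyset=-\infty$. For all small $\varepsilon$ and $h$, some grid point $p_h$ within $\delta$ of $p$ therefore has $Z_\varepsilon(p_h)>\max_KZ_\varepsilon$. The first maximizer of $Z_\varepsilon$ among the grid points up to $p_h$ belongs to $A_{h,\varepsilon}$ and is within $\delta$ of $p$. Applying this to a finite $\delta$-net of $A$ completes this case.

Take $D=B$. If $p\in B$, then $Z_\varepsilon(p)>Z_\varepsilon(p')$ for all $p'>p$. For fixed $\varepsilon$, the mirror image of the last argument gives points of $B_{h,\varepsilon}$ converging to $p$, and a finite net makes this uniform in $p$. Conversely, all limit points of $B_{h,\varepsilon}$ lie in
\[
B_\varepsilon:=\{p\in\T:Z_\varepsilon(p)\ge Z_\varepsilon(p')\text{ for all }p'>p\}.
\]
These sets are compact and decrease to $B$ as $\varepsilon\downarrow0$, so they converge to $B$ in Hausdorff distance. The case $D=\hat A$ is the same, with the order of $\T$ and the signs of $Z$ and $\theta$ reversed. \hfill$\Box$

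\medskip
\noindent{\it Proof of Theorem~\ref{T2}.}
In (i), take $h=t/m$. The increments of $(s,Y(s),Z_\varepsilon(s))$ over the grid cells arise by applying one function to each of the $m$ pieces of $X$, so they are exchangeable. Corollary~\ref{C1} gives $M_{\T_h}\sim M_{A_{h,\varepsilon}}+M_{B_{h,\varepsilon}}$. In (ii) these increments are i.i.d.\ and their number $\lfloor T_\beta/h\rfloor$ is geometric. Corollary~\ref{C1} then shows in addition that the two terms are independent and that $M_{B_{h,\varepsilon}}\sim M_{\hat A_{h,\varepsilon}}$.

Clearly $M_{\T_h}\to M_{[0,t]}$. Given finitely many values of $c$, Proposition~\ref{P2} and bounded convergence provide a deterministic sequence $(h_n,\varepsilon_n)\to(0,0)$ along which all these variables converge in probability. Equalities in distribution and independence pass to the limit. \hfill$\Box$

\medskip
If $Z$ is an independent Poisson($\omega$) process, then $A$ consists of $0$ and the inspection epochs. The set $\hat A$ is the interval that ends at the first inspection or at $T_\beta$, whichever comes first, and its length is exp($\beta+\omega$). So (ii) contains Theorem~\ref{T1}. Letting $Z$ count $n$ uniform points in (i) gives a version for a fixed horizon and a fixed number of inspections.

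\begin{Corollary}\label{C2}
Let $Y$ have exchangeable increments on $[0,t]$. Let $I_1<\dots<I_n$ be the order statistics of $n$ independent uniform points of $[0,t]$, independent of $Y$, and let $I_0:=0$. Then
\[
M_{[0,t]}\sim M_{\{I_0,\dots,I_n\}}+M_{[I_n,t]} .
\]
In particular, $\bar Y(t)\sim\max_{0\le j\le n}Y(I_j)+\sup_{s\in[I_n,t]}(Y(s)-Y(I_n))$.
\end{Corollary}

\begin{Remark}\rm
The case $n=1$ is the stick-breaking identity of \cite{pu,au}. If $Z$ counts the large jumps of $Y$, we are in the setting of \cite{doney}. The choice $Z=-Y$ gives the classical duality $\bar Y(t)\sim Y(t)-\inf_{s\le t}Y(s)$. \hfill$\Diamond$
\end{Remark}

\section{An almost sure version}\label{sec:path}

We turn to Question 3, in the setting of Corollary~\ref{C2}. Let $Y$ be a L\'evy process such that $Y(s)$ is atomless for all $s>0$. This excludes only compound Poisson processes with drift \cite[Thm.~27.4]{sato}. In this section $\T$ is formed from the jumps of $Y$ alone. Cuts are made in $\T$, which specifies the side to which a jump belongs.

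For each face of the concave majorant of the points $(I_j,Y(I_j))$, $0\le j\le n$, do the following, where $c$ is the slope of the face.
\begin{itemize}
\item[$\circ$] Remove the piece of $Y$ over the face, cut it where $Y(s)-cs$ is maximal, and swap the two parts.
\item[$\circ$] Insert the result into the piece of $Y$ over $[I_n,t]$, at the point of $[I_n,t]$ where $Y(s)-cs$ is maximal.
\end{itemize}
Pieces inserted at the same point are ordered by decreasing slope. Let $\tilde Y$ be the right-continuous path on $[0,t]$ obtained by adding up the increments in the new order. For $n=1$ this inverts the transformation of \cite{pu}.

\begin{Theorem}\label{T3}
The process $\tilde Y$ is almost surely well defined and has the law of $Y$. Almost surely, for all $c\in\mathbb R$,
\begin{equation}\label{as}
\sup_{s\le t}\{\tilde Y(s)-cs\}=M_{\{I_0,\dots,I_n\}}(c)+M_{[I_n,t]}(c).
\end{equation}
\end{Theorem}

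\noindent{\it Proof.}
Condition on the $I_j$. Almost surely $Y$ is continuous at these epochs, and no three of the points $(I_j,Y(I_j))$ are collinear.

We first show that the cuts are unique. Let $c$ be the slope of the chord from $I_i$ to $I_j$, where $i<j$. Take two disjoint closed intervals, both in $[I_i,I_j)$ or both in $[I_n,t]$. The difference between the suprema of $Y(s)-c's$ over the two intervals is strictly monotone in $c'$. It thus vanishes for at most one $c'$, which is determined by the increments of $Y$ on the convex hull of the intervals. Given these increments, $c$ is atomless. So for $c'=c$ the two suprema differ almost surely.

Using countably many pairs of intervals, we see that $Y(s)-cs$ has a unique maximizer in $\T$ over $[I_n,t]$. The same holds over $[I_i,I_j]$, unless the maximizers are exactly $I_i$ and $I_j$, in which case neither cut changes the piece.

Now divide $[0,t]$ into $m$ equal cells. Let $y_i$ be the increment of $Y$ over cell $i$, and $z_i$ the number of inspections in it. These steps are exchangeable and almost surely generic. The walk $\tilde w$ in \eqref{exact} therefore has the same law as the original walk. The falling blocks already lie below their chords. So $\tilde w$ is obtained by rotating the rising blocks and merging them with the falling ones according to slope, which is the construction above carried out on the grid.

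As $m\to\infty$ the faces converge, and by uniqueness the cuts converge in $\T$. In the exceptional case the cut approaches the ends of its piece, and the swap disappears in the limit. Hence the position of the walk $\tilde w$ after $\lceil sm/t\rceil$ steps tends to $\tilde Y(s)$, for $s=t$ and for all but countably many other $s$. By Fubini's theorem, $\tilde Y$ and $Y$ have the same finite-dimensional distributions on a dense set of times containing $t$. Right-continuity gives $\tilde Y\sim Y$.

Passing to the limit in \eqref{exact} also shows that the left side of \eqref{as} is at most the right side. The two sides have the same law by Corollary~\ref{C2}. They are therefore almost surely equal for every rational $c$, and by continuity for all $c$. \hfill$\Box$

\section{All decompositions with independent inspection}\label{sec:class}

In this section we answer Question 4. An \emph{inspection scheme} is any random compact set $\Pi\subset[0,\infty)$ that contains $0$.

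A \emph{Bernstein function} is a smooth function $\Phi\ge0$ on $(0,\infty)$ with $(-1)^{n-1}\Phi^{(n)}\ge0$ for all $n\ge1$. These are precisely the Laplace exponents of possibly killed subordinators \cite{ssv}. Let $\R(\Phi)$ be the closed range of such a subordinator. Its law is unchanged when $\Phi$ is multiplied by a positive constant. By the memoryless property, killing the subordinator when it passes an independent level $T_\beta$ gives a killed subordinator with exponent $\Phi(\beta+\cdot)$. Hence, for $\Phi\not\equiv0$,
\begin{equation}\label{stop}
\R(\Phi)\cap[0,T_\beta]\sim\R(\phi),\qquad \phi(u):=\Phi(\beta+u)/\Phi(\beta).
\end{equation}

\begin{Theorem}\label{T4}
Let $\beta>0$, and let $\Pi_1,\dots,\Pi_k$ be inspection schemes. Let $M_{\Pi_i}$ be formed with a copy $Y_i$ of $Y$, all schemes and all copies being independent. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\bar Y(T_\beta)\sim\sum_i\sup_{s\in\Pi_i}Y_i(s)$ for every compound Poisson process $Y$ with finitely many jump sizes.
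\item[\rm(b)] $M_{[0,T_\beta]}\sim\sum_iM_{\Pi_i}$ for every L\'evy process $Y$.
\item[\rm(c)] There are Bernstein functions $\Phi_1,\dots,\Phi_k$ satisfying \eqref{prod} such that $\Pi_i\sim\R(\Phi_i)\cap[0,T_\beta]$ for each $i$.
\end{itemize}
\end{Theorem}

The plan is to turn (a) into an identity between power series in arbitrarily many variables, and then to show that this identity has only product solutions. Two propositions are needed for the first part.

A \emph{composition} is a finite, possibly empty, sequence $J=(j_1,\dots,j_r)$ of positive integers. It has length $r$ and size $|J|:=j_1+\dots+j_r$. Let $S$ be a random walk whose step law $\mu$ has finite support. Define
\begin{align*}
W_J&:=\text{the law of }\max\{0,S_{j_1},S_{j_1+j_2},\dots,S_{|J|}\},\\
Q_J&:=\sum_{1\le n_1\le\dots\le n_r\le N}x_{n_1}^{j_1}\cdots x_{n_r}^{j_r},
\end{align*}
with $W_\emptyset=\delta_0$ and $Q_\emptyset=1$. The first proposition is classical \cite{baxter,rota}.

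\begin{Proposition}\label{P3}
There are integers $\nu_{JK}^L$, not depending on $\mu$ or $N$ and vanishing unless $|L|=|J|+|K|$, such that $W_J*W_K=\sum_L\nu_{JK}^LW_L$ and $Q_JQ_K=\sum_L\nu_{JK}^LQ_L$.
\end{Proposition}

\noindent{\it Proof.}
Consider a commutative algebra with an element $x$ and a linear operator $R$ such that
\begin{equation}\label{RB}
R(a)R(b)=R(aR(b))+R(R(a)b)-R(ab).
\end{equation}
Put $V_\emptyset:=1$ and $V_{(j,J)}:=R(x^jV_J)$. Then
\[
V_{(j,J)}V_{(l,K)}=R(x^jV_JV_{(l,K)})+R(x^lV_{(j,J)}V_K)-R(x^{j+l}V_JV_K).
\]
Induction on the total length gives $V_JV_K=\sum_L\nu_{JK}^LV_L$, with the same integers in every such algebra.

For the $W_J$, take finitely supported signed measures under convolution, with $x=\mu$ and with $R$ the image under $y\mapsto y^+$. Here \eqref{RB} holds because, for real $y$ and $y'$, the unordered pairs $\{y^++y'^+,(y+y')^+\}$ and $\{(y+y'^+)^+,(y^++y')^+\}$ coincide. Lindley's recursion gives $V_J=W_J$.

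For the $Q_J$, take $N$-vectors of polynomials with the coordinatewise product, with $x=(x_1,\dots,x_N)$ and $R(a)_n=a_n+\dots+a_N$. Then \eqref{RB} holds, and $Q_J$ is the first coordinate of $V_J$. \hfill$\Box$

\begin{Proposition}\label{P4}
Let $n\ge1$. If real numbers $b(J)$ satisfy $\sum_{|J|=n}b(J)W_J=0$ for every $\mu$ with finite support, then all $b(J)$ vanish.
\end{Proposition}

\noindent{\it Proof.}
Choose $y\in\mathbb R^n$ such that $y(C):=\sum_{i\in C}y_i\ne0$ for all nonempty $C$, and take $\mu=\sum_iw_i\delta_{y_i}$. The assumed relation is a homogeneous polynomial identity in the $w_i$. So the coefficient of $w_1\cdots w_n$, which is a sum over the orderings of $y_1,\dots,y_n$, is the zero measure.

Consider its mass at $y_1+\dots+y_n$. The observed maximum equals this final value exactly when the steps after each earlier observation have a positive sum. Therefore
\begin{equation}\label{chains}
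\sum_{\mathcal C}b'(\mathcal C)\prod_{C\in\mathcal C}1_{\{y(C)>0\}}=0 .
\end{equation}
Here $\mathcal C$ runs over the chains $\emptyset\ne C_1\subsetneq\dots\subsetneq C_r=\{1,\dots,n\}$ of any length $r$, and $b'(\mathcal C):=b(J)\,j_1!\cdots j_r!$ with $J=(|C_r\setminus C_{r-1}|,\dots,|C_2\setminus C_1|,|C_1|)$.

Suppose that some coefficient is nonzero, and fix a longest chain $C_1,\dots,C_r$ with this property. Put $E_j:=C_j\setminus C_{j-1}$, where $C_0=\emptyset$. A generic point $y^0$ of the subspace $\{y:y(E_1)=\dots=y(E_r)=0\}$ has $y^0(C)=0$ only if $C$ is a union of sets $E_j$. For $e\in\{-1,1\}^r$, obtain $y^e$ from $y^0$ by adding $e_j3^j\delta$ to one coordinate in $E_j$, for each $j$, where $\delta>0$ is small. If $C$ is not a union of sets $E_j$, the sign of $y^e(C)$ does not depend on $e$. If $C$ is a nonempty union, the sign is $e_j$, where $j$ is the largest index in the union.

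Insert $y^e$ in \eqref{chains}, multiply by $e_1\cdots e_r$, and sum over $e$. A chain can contribute only if its length is at most $r$ and its product of indicators depends on every $e_j$. It must then consist of $r$ unions, with largest indices $1,\dots,r$ in this order. Its $j$-th set is a union of at least $j$ of the sets $E_1,\dots,E_j$, and so equals $C_j$. Only the fixed chain remains, and it contributes its own coefficient. That coefficient is thus zero, a contradiction. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem~\ref{T4}.}
Clearly (b) implies (a).

\smallskip
\noindent{\it (c) implies (b).}
Let $\Pi=\R(\phi)$ with $\phi(0)=1$. Thus $\Pi$ is the closure of $\{\sigma(u):u<\zeta\}$, where $\sigma$ is a subordinator with exponent $\phi-1$ and $\zeta$ is an independent exp(1) variable. Sample $(\sigma,Y\circ\sigma)$ at Poisson($\omega$) epochs in $[0,\zeta]$. This gives a random walk with a geometric number of steps, where $q=\omega/(1+\omega)$ and the spacings are exp($1+\omega$). We apply Corollary~\ref{C1} to this walk, using
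\[
\sum_{n\ge1}\frac{q^n}{n}\,\frac{(1+\omega)^nu^{n-1}}{(n-1)!}\,\e^{-(1+\omega)u}=\frac{\e^{-u}(1-\e^{-\omega u})}{u}.
\]
Let $\omega\to\infty$ with nested samples. The sampled epochs become dense in $\Pi$. Only countably many points of $\Pi$ are isolated from the right, and almost surely $Y$ does not jump at any of them. So the sampled suprema increase to $M_\Pi$. By monotone convergence,
\begin{equation}\label{regen}
\E\,\e^{-\langle M_\Pi\rangle}=\exp\Big[-\int_{(0,\infty)}\E\big(1-\e^{-g(s,Y(s))}\big)\,H_\phi(\dd s)\Big],
\end{equation}
where $H_\phi(\dd s):=\int_0^\infty u^{-1}\e^{-u}\,\Pb(\sigma(u)\in\dd s)\,\dd u$ is the harmonic potential measure (cf.\ \cite{ajr}).

Frullani's integral gives $\int(1-\e^{-vs})H_\phi(\dd s)=\log\phi(v)$, which determines $H_\phi$ on $(0,\infty)$. The set $[0,T_\beta]$ corresponds to $\phi_0(u)=1+u/\beta$. By \eqref{prod} and \eqref{stop} we have $\phi_0=\prod_i\phi_i$, so $H_{\phi_0}=\sum_iH_{\phi_i}$. Now (b) follows from \eqref{regen}.

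\smallskip
\noindent{\it (a) implies (c).} We proceed in three steps.

\smallskip
\noindent{\it Step 1: an identity between power series.}
Fix $\lambda>0$, let $\eta$ be an independent Poisson counting process of rate $\lambda$, and put $q:=\lambda/(\lambda+\beta)$. The set $\eta(\Pi_i)=\{\eta(s):s\in\Pi_i\}$ is finite and contains $0$. Its successive differences form a random composition, whose law we denote by $P_i$. For $Y=S\circ\eta$, the supremum over $\Pi_i$ has law $\sum_JP_i(J)W_J$. The law of $\bar Y(T_\beta)$ is $\sum_n(1-q)q^nW_{1^n}$, where $1^n=(1,\dots,1)$.

Apply (a) with step law $z\mu+(1-z)\delta_\xi$, where $0<z<1$. Take Laplace transforms and let $\xi\to\infty$. If any of the first $|J|$ steps equals $\xi$, then $S_{|J|}\to\infty$. So in the limit $W_J$ is replaced by $z^{|J|}W_J$, now formed with $\mu$. Dominated convergence and comparison of the coefficients of $z^n$ yield
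\[
\sum_{|J_1|+\dots+|J_k|=n}P_1(J_1)\cdots P_k(J_k)\,W_{J_1}*\dots*W_{J_k}=(1-q)q^nW_{1^n}.
\]
For $n=0$ this reads $\prod_iP_i(\emptyset)=1-q>0$. By Propositions~\ref{P3} and \ref{P4}, the identity remains true with $Q$ in place of $W$. Put $F_i:=\sum_JP_i(J)Q_J/P_i(\emptyset)$. Summing over $n$ gives, for every $N$,
\begin{equation}\label{series}
\prod_{i=1}^kF_i(x_1,\dots,x_N)=\prod_{l=1}^N\frac1{1-qx_l}.
\end{equation}

\noindent{\it Step 2: each factor is a product.}
We fix $i$ and drop it from the notation. All factors on the left of \eqref{series} have nonnegative coefficients and constant term $1$. Each is therefore dominated, coefficient by coefficient, by the right side, and converges when all $|x_l|<1/q$. By \eqref{series}, $F$ has no zeros on that polydisc. So it has a holomorphic logarithm there, vanishing at $0$, and
\[
\mathrm{Re}\,\log F\le CN\quad\text{when all }|x_l|\le1,\qquad C:=-\log(1-q).
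\]
Let $\Lambda_n$ be the homogeneous part of degree $n$ of $\log F$. Carath\'eodory's inequality states that a power series without constant term, whose real part is at most $K$ on the unit disc, has all coefficients bounded by $2K$ in modulus. Applied to $z\mapsto\log F(zx)$, it gives
\begin{equation}\label{linear}
|\Lambda_n(x_1,\dots,x_N)|\le2CN\quad\text{when all }|x_l|\le1 .
\end{equation}

By Proposition~\ref{P3}, $\Lambda_n=\sum_{|J|=n}\gamma(J)Q_J$ with coefficients that do not depend on $N$. Let $r$ be the largest length of a $J$ with $\gamma(J)\ne0$, and suppose that $r\ge2$. Take $N=rd$, and let $x$ consist of $d$ copies of $u_1$, then $d$ copies of $u_2$, and so on up to $u_r$, where $|u_j|\le1$. Let $d\to\infty$. If $J$ is shorter than $r$, then $d^{-r}Q_J\to0$. If $J$ has length $r$, then $d^{-r}Q_J$ tends to a polynomial whose only term involving all of $u_1,\dots,u_r$ is $u_1^{j_1}\cdots u_r^{j_r}$. So $d^{-r}\Lambda_n$ tends to a nonzero polynomial, whereas by \eqref{linear} it tends to $0$.

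This contradiction shows that each $\Lambda_n$ is a multiple of $\sum_lx_l^n$. Hence $F=\prod_lf(x_l)$, where $f$ is $F$ for $N=1$. Define $a(x)=\sum_{j\ge1}a_jx^j:=1-1/f(x)$. Expanding geometric series,
\[
F=\prod_l\frac1{1-a(x_l)}=\sum_Ja_{j_1}\cdots a_{j_r}\,Q_J .
\]
The $Q_J$ of a given size $n$ are linearly independent when $N\ge n$: in a linear combination, the coefficient of a longest $J$ is that of the monomial $x_1^{j_1}\cdots x_r^{j_r}$. We conclude that
\begin{equation}\label{renewal}
P(J)=P(\emptyset)\,a_{j_1}\cdots a_{j_r},\qquad\text{and in particular }a_j\ge0 .
\end{equation}

\noindent{\it Step 3: identification of the scheme.}
Let $\phi(u):=1/\E\,\e^{-u\max\Pi}$ for $u\ge0$. Since $|J|=\eta(\max\Pi)$, we have $P(\emptyset)=1/\phi(\lambda)$ and $P(\emptyset)f(x)=1/\phi(\lambda-\lambda x)$. That is,
\begin{equation}\label{phi}
\phi(\lambda-\lambda x)=\phi(\lambda)\,(1-a(x)),\qquad0\le x\le1 .
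\end{equation}
As $f$ has no zeros for $|x|<1/q=1+\beta/\lambda$, the series $a$ converges there, and $1-a=1/f>0$ on $[0,1/q)$. Because $a_j\ge0$, formula \eqref{phi} extends $\phi$ to a positive analytic function on $(-\beta,\lambda)$ with $(-1)^{n-1}\phi^{(n)}\ge0$ for all $n\ge1$. Here $\lambda$ is arbitrary and analytic extensions are unique. Therefore $\Phi(v):=\phi(v-\beta)$ is a Bernstein function.

Let $\sigma$ be a killed subordinator with exponent $\phi$, independent of $\eta$. By \eqref{phi}, the process $\eta\circ\sigma$ makes jumps of size $j$ at rate $\phi(\lambda)a_j$, and is killed at rate $1=\phi(\lambda)P(\emptyset)$. These rates add up to $\phi(\lambda)$, so its range has the law \eqref{renewal}. Closing the range of $\sigma$ adds countably many points, at which $\eta$ almost surely does not jump. Hence
\[
\eta(\Pi)\sim\eta(\R(\phi))\qquad\text{for every }\lambda>0 .
\]
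The Hausdorff distance between $\eta(\Pi)/\lambda$ and $\Pi$ is at most $\sup_{s\le\max\Pi}|\eta(s)/\lambda-s|$, which tends to $0$ in probability as $\lambda\to\infty$. The same holds for $\R(\phi)$. With \eqref{stop}, we obtain $\Pi\sim\R(\phi)\sim\R(\Phi)\cap[0,T_\beta]$.

Finally, \eqref{series} with $N=1$ and $\prod_iP_i(\emptyset)=1-q$ give $\prod_i\phi_i(u)=1+u/\beta$. Thus $\prod_i\Phi_i(v)=v/\beta$, and multiplying $\Phi_1$ by $\beta$ yields \eqref{prod}. \hfill$\Box$

\medskip
For $k=2$, condition \eqref{prod} says that $\Phi_1$ and $\Phi_2$ are conjugate special Bernstein functions \cite{ssv}. We record two cases in which the solution is unique. The first is a converse to Theorem~\ref{T1}.

\begin{Corollary}\label{C3}
Let $\Pi_1$ be any inspection scheme and let $\Pi_2=[0,T]$ for a random variable $T\ge0$. Assume that neither is almost surely $\{0\}$. Then {\rm(a)} holds if and only if, for some $\omega>0$, $T\sim T_{\beta+\omega}$ and $\Pi_1$ is distributed as $0$ together with the Poisson$(\omega)$ epochs before $T_\beta$.
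\end{Corollary}

\noindent{\it Proof.}
In (c), a set without gaps must come from a subordinator without jumps. Up to a constant, $\Phi_2(v)=\omega+v$ and hence $\Phi_1(v)=v/(\omega+v)$. Here $\omega>0$, as $\Pi_1$ is nontrivial. So $\Phi_1$ is the exponent of a compound Poisson process with exp($\omega$) jumps. Conversely, this pair satisfies \eqref{prod}. \hfill$\Box$

\begin{Corollary}\label{C4}
Identically distributed schemes $\Pi_1,\dots,\Pi_k$ satisfy {\rm(a)} if and only if $\Pi_1\sim\R(v^{1/k})\cap[0,T_\beta]$. In particular, $(\bar Y(T_\beta),G(T_\beta))$ is distributed as the sum of two independent copies of the corresponding pair observed at the zeros, before $T_\beta$, of an independent Brownian motion.
\end{Corollary}

\noindent{\it Proof.}
The functions $\phi_i$ of Step 3 coincide, so each equals $(1+u/\beta)^{1/k}$. The converse is part of Theorem~\ref{T4}, and the Brownian zero set is distributed as $\R(v^{1/2})$. \hfill$\Box$

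\section{Explicit expressions}\label{sec:expl}

The terms in Theorem~\ref{T4} have the transform \eqref{regen}. In this section we give its counterpart for path-dependent inspection, followed by two examples.

\begin{Corollary}\label{C5}
In the setting of Theorem~\ref{T2}{\rm(ii)}, for $\alpha,\gamma\ge0$,
\[
\E\,\e^{-\alpha M_A(0)-\gamma G_A}=\exp\Big[-\int_0^\infty\frac{\e^{-\beta s}}{s}\,\E\big(1-\e^{-\alpha Y(s)-\gamma s};\,Y(s)\ge0,\,Z(s)>0\big)\,\dd s\Big].
\]
\end{Corollary}

\noindent{\it Proof.}
With $s_h:=h\lceil s/h\rceil$, formula \eqref{spitzer} reads
\[
-\log\E\,\e^{-\langle M_{A_{h,\varepsilon}}\rangle}=\int_0^\infty\frac{\e^{-\beta s_h}}{s_h}\,\E\big(1-\e^{-g(s_h,Y(s_h))};\,Z_\varepsilon(s_h)>0\big)\,\dd s .
\]
Splitting off the jumps larger than $1$ in modulus shows that $\E\min(1,|Y(s)|)=O(\sqrt s)$. So the integrand is at most a constant times $s^{-1/2}\e^{-\beta s}$. The events $\{Z_\varepsilon(s)=0\}$ are disjoint for different $\varepsilon$. For all but countably many $\varepsilon$, they are thus null for almost every $s$.

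Let $h\downarrow0$, and then $\varepsilon\downarrow0$ through such values. By Proposition~\ref{P2} and dominated convergence, $M_A$ is distributed as $c\mapsto\sum(y-cs)^+$, where the sum runs over a Poisson point process with intensity $s^{-1}\e^{-\beta s}\,\dd s\,\Pb(Y(s)\in\dd y,\,Z(s)>0)$. The durations $s$ have a finite sum, so we may take left derivatives at $0$ term by term. Hence $(M_A(0),G_A)\sim\sum(y,s)1_{\{y\ge0\}}$, and Campbell's formula gives the claim. \hfill$\Box$

\medskip
For example, let $Y$ and $Z$ be standard Brownian motions with correlation $\chi$. Then $\E(Y(s)^+;Z(s)>0)=\frac12(1+\chi)\,\E\,Y(s)^+$, so
\[
\E\,M_A(0)=\frac{1+\chi}{2\sqrt{2\beta}},\qquad \E\,M_{\hat A}(0)=\frac{1-\chi}{2\sqrt{2\beta}} .
\]

Next, let $\Pi=\R(v^a)\cap[0,T_\beta]$ with $0<a<1$. Then $H_\phi=aH_{\phi_0}$ in \eqref{regen}, so the transform of $(M_\Pi(0),G_\Pi)$ is the $a$-th power of the one under continuous observation. If $Y$ is spectrally negative and not monotone, then $\bar Y(T_\beta)$ is exponential. The observed maximum then has a gamma distribution with the same rate and with shape $a$.

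\section{Concluding remarks}\label{sec:concl}

We end with some questions that the results above leave open.
\begin{itemize}
\item[$\circ$] Theorem~\ref{T4} concerns an exponential horizon and inspection independent of $Y$. Erlang horizons admit further decompositions \cite{ai,bkm}, and Theorem~\ref{T2} supplies path-dependent ones. We do not have a classification for \emph{general horizons} or for \emph{path-dependent schemes}.
\item[$\circ$] Theorem~\ref{T3} moves finitely many pieces of a path without ties. For generic walks, \eqref{exact} provides a rearrangement for every $Z$. Its continuous-time analogue would have to move \emph{infinitely many pieces}, and we have not constructed it.
\item[$\circ$] The identity \eqref{as} expresses the maximum of the rearranged path in terms of the original one. It does not give the \emph{joint law} of the true and the observed maximum of a single path, which is asked for in \cite{bkm}.
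\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{ap} J. Abramson and J. Pitman (2011). Concave majorants of random walks and related Poisson processes. {\em Combin. Probab. Comput.} {\bf 20}. arXiv:1011.3262.
\bibitem{ai} H. Albrecher and J. Ivanovs (2017). Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations. {\em Stochastic Process. Appl.} {\bf 127}. arXiv:1507.03848.
\bibitem{ajr} L. Alili, W. Jedidi and V. Rivero (2014). On exponential functionals, harmonic potential measures and undershoots of subordinators. {\em ALEA} {\bf 11}, 711--735.
\bibitem{au} O. Angtuncio Hern\'andez and G. Uribe Bravo (2019). Dini derivatives for exchangeable increment processes and applications. arXiv:1903.04745.
\bibitem{baxter} G. Baxter (1960). An analytic problem whose solution follows from a simple algebraic identity. {\em Pacific J. Math.} {\bf 10}, 731--742.
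\bibitem{bkm} O. Boxma, O. Kella and M. Mandjes (2022). On fluctuation-theoretic decompositions via Lindley-type recursions. arXiv:2212.01811.
\bibitem{bm} O. Boxma and M. Mandjes (2021). A decomposition for L\'evy processes inspected at Poisson moments. arXiv:2110.12256.
\bibitem{doney} R. A. Doney (2004). Stochastic bounds for L\'evy processes. {\em Ann. Probab.} {\bf 32}, 1545--1552.
\bibitem{gp} A. Gnedin and J. Pitman (2005). Regenerative composition structures. {\em Ann. Probab.} {\bf 33}, 445--479.
\bibitem{gs77} P. Greenwood and M. Shaked (1977). Fluctuations of random walk in $R^d$ and storage systems. {\em Adv. Appl. Probab.} {\bf 9}, 566--587.
\bibitem{gs78} P. Greenwood and M. Shaked (1978). Dual pairs of stopping times for random walk. {\em Ann. Probab.} {\bf 6}, 644--650.
\bibitem{kall} O. Kallenberg (1973). Canonical representations and convergence criteria for processes with interchangeable increments. {\em Z. Wahrsch. Verw. Gebiete} {\bf 27}, 23--36.
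\bibitem{lo} Ju. V. Linnik and I. V. Ostrovskii (1977). {\em Decomposition of Random Variables and Vectors}. American Mathematical Society.
\bibitem{pu} J. Pitman and G. Uribe Bravo (2012). The convex minorant of a L\'evy process. {\em Ann. Probab.} {\bf 40}. arXiv:1011.3069.
\bibitem{rota} G.-C. Rota (1969). Baxter algebras and combinatorial identities I. {\em Bull. Amer. Math. Soc.} {\bf 75}, 325--329.
\bibitem{sato} K. Sato (1999). {\em L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{ssv} R. Schilling, R. Song and Z. Vondra\v{c}ek (2012). {\em Bernstein Functions}, 2nd ed. De Gruyter.
\bibitem{schutz} M. P. Sch\"utzenberger (1965). On a factorisation of free monoids. {\em Proc. Amer. Math. Soc.} {\bf 16}, 21--24.
\bibitem{spitzer} F. Spitzer (1956). A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.} {\bf 82}, 323--339.
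\end{thebibliography}

\end{document}
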